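# Limit laws for the longest path distance in random circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broutin and Fawzi proved laws of large numbers for the depth $D_n$ of the $n$-th gate of a random circuit and for $\min_{n/2\le x\le n}D_x$, assuming that the attachment law has a bounded density. We determine the $\log\log n$ corrections and the asymptotic distributions of both quantities, with no rescaling. For $D_n$ we need only a Hölder continuous distribution function, and we also prove exponential tails. The conditional law of $D_n$ approaches a travelling wave with a random shift, and the same shift governs the minimum depth.

## 1. Introduction

Fix $k\ge2$ and a random variable $X\in(0,1)$ with distribution function $F$. The random circuit has vertices $0,1,2,\dots$. Each $x\ge1$ sends edges to its $k$ parents $\lfloor xX_{x,1}\rfloor,\dots,\lfloor xX_{x,k}\rfloor$, where the $X_{x,i}$ are independent copies of $X$. The *depth* $D_x$ is the length of the longest path from $x$ to $0$. Put $D_n^{\min}=\min_{n/2\le x\le n}D_x$, and let $\mathcal F_x$ be generated by the edges leaving $1,\dots,x$.

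Let $\varphi(s)=\log(k\,\mathbb EX^s)$. If $X$ has no atoms, there is a unique $\theta>0$ with $\theta\varphi'(\theta)=\varphi(\theta)$. Indeed, $s\varphi'(s)-\varphi(s)+\log k$ is the relative entropy of the law tilted by $X^s$, and it increases continuously from $0$ to $\infty$. Set
$$\gamma=-\varphi'(\theta)>0,\qquad \lambda=1/\gamma .$$
The Cramér rate function of $-\log X$ equals $\log k$ at $\gamma$, so $\lambda$ is the constant $\lambda_k$ of [4].

### Previous results

Broutin and Fawzi [4, Theorems 4.1 and 5.1] proved that, if $X$ has a bounded density, then in probability
$$\frac{D_n}{\log n}\to\lambda,\qquad \frac{D_n^{\min}}{\log n}\to\Big(1-\frac1{k\alpha}\Big)\lambda .$$
The second limit also assumes $F(t)=t^{\alpha+o(1)}$ as $t\to0$. The first settled a conjecture of Devroye and Janson [7]. Broutin and Fawzi asked for extensions beyond bounded densities.

To my knowledge these are still the best rigorous results. Later work on the model, such as [5, 9, 10], concerns other parameters. For uniform $X$, D'Souza, Krapivsky and Moore [8, Section III] used a non-rigorous mean-field argument to predict that the depths form a travelling wave located at $\lambda\log n-\frac{3\lambda}{2(\lambda-1)}\log\log n$.

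### New results

Our standing assumption, until Section 8, is that for some $a\in(0,1]$ and $b<\infty$,
$$\mathbb P(t\le X\le t+h)\le b\,h^a\qquad\text{for all }t\text{ and all }h>0.\tag{H}$$
Bounded density is the case $a=1$. Condition (H) also covers every beta law and singular laws such as the Cantor distribution. Define
$$d(x)=\lambda\log x-\frac{3\lambda}{2\theta}\log(\lambda\log x),\qquad \nu_m=(m+1)^{3/(2\theta)}e^{\gamma m}.$$
Then
$$x/\nu_m\sim e^{\gamma(d(x)-m)}\qquad\text{when }x\to\infty\text{ and }m-d(x)=O(1).\tag{1}$$
Let $Z\in(0,\infty)$ be the derivative martingale limit defined in Section 2, and put $\Phi(z)=\mathbb E\exp(-Zz^\theta)$. This is a decreasing homeomorphism from $[0,\infty]$ onto $[0,1]$. Let $\mathcal E$ denote a standard exponential variable.

**Theorem 1.** *Assume (H). There is a random variable $W\in(0,\infty)$, determined by the circuit, with the following properties.*

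*(a) In probability,*
$$\sup_{m\ge0}\big|\mathbb P(D_n\le m\mid\mathcal F_{n-1})-\Phi(Wn/\nu_m)\big|\to0 .$$

*(b) With $W,Z,\mathcal E$ independent, the total variation distance between the laws of $D_n$ and*
$$\Big\lceil d(n)+\lambda\log W+\frac\lambda\theta\log\frac Z{\mathcal E}\Big\rceil$$
*tends to $0$.*

*(c) There are $C,c>0$ such that $\mathbb P(|D_n-d(n)|\ge t)\le Ce^{-ct}$ for all $n\ge2$ and $t\ge0$. In particular, $\mathbb ED_n=d(n)+O(1)$ and $\operatorname{Var}D_n=O(1)$.*

*(d) If $F(t)>0$ for all $t>0$, then $W$ is not constant.*

**Theorem 2.** *Assume (H) with $a>1/k$, which holds for every bounded density. Suppose that $F$ is regularly varying at $0$ with index $\alpha$. Choose $n_*$ with $F(n_*/n)=n^{-1/k}$, and put*
$$I=\int_0^\infty\Phi(z)\,\alpha z^{\alpha-1}dz,\qquad J=I^k\int_{1/2}^1t^{-k\alpha}dt .$$
*Then $I<\infty$. With $W$ as in Theorem 1 and $\mathcal E$ independent of $W$, the total variation distance between the laws of $D_n^{\min}$ and*
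$$\Big\lceil d(n_*)+1+\lambda\log W+\frac{\lambda}{k\alpha}\log\frac{\mathcal E}J\Big\rceil$$
*tends to $0$.*

For uniform $X$ we have $\theta=\lambda-1$ and $n_*=n^{1-1/k}$. Hence
$$D_n=\lambda\log n-\frac{3\lambda}{2(\lambda-1)}\log\log n+O_{\mathbb P}(1),$$
$$D_n^{\min}=\frac{k-1}k\lambda\log n-\frac{3\lambda}{2(\lambda-1)}\log\log n+O_{\mathbb P}(1).$$
For $k=2$, $\lambda=4.311\ldots$ and the second coefficient is $1.953\ldots$. For uniform $X$, the quantity $\mathbb P(D_n\le m\mid\mathcal F_{n-1})^{1/k}$ is the proportion of vertices below $n$ with depth less than $m$. So Theorem 1 proves the prediction of [8], and shows that the position of the wave remains random in the limit.

The last result concerns the hypotheses. Parts (a) and (b) address the question of [4]. Part (c) explains why Theorem 2 has a stronger tail assumption than [4].

**Proposition 3.**

*(a) If $X$ has no atoms and $\mathbb E\log(1/X)<\infty$, then $D_n/\log n\to\lambda$ in probability.*

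*(b) The convergence $D_n/\log n\to\lambda_k$ can fail if $X$ has atoms.*

*(c) There is a bounded density with $F(t)=t^{2+o(1)}$ for which no deterministic centring makes $D_n^{\min}$ tight.*

### Method

As in [4, 7], we compare the ancestors of a vertex with a branching random walk. At precision $O(1)$, both the merging of paths and the rounding of labels matter. Using a barrier, in the spirit of Bramson [3], we confine all competitive paths to a thin subtree (Section 3). In that subtree, rounding and merging matter only at bounded labels (Sections 4 and 5). Their whole effect is to shift the wave, and this produces $W$ (Section 6).

**Notation.** Let $p(x,y)=\mathbb P(\lfloor xX\rfloor=y)$, so that $p(x,y)\le bx^{-a}$ for $x\ge1$. For $m\ge0$ and $x\ge1$ put
$$A_m(x)=\sum_yp(x,y)\mathbf 1\{D_y<m\},\qquad q_m(x)=\mathbb P(D_x\le m\mid\mathcal F_{x-1})=A_m(x)^k,$$
and let $q_m(0)=1$. For $z\in(0,\infty)$, a *$z$-sequence* is a sequence of pairs $(m,x)$ with $m\to\infty$ and $x/\nu_m\to z$. Here $x$ is an integer unless we call the sequence real. Constants $C,c$ may change from line to line.

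## 2. The branching random walk

Attach independent copies $X_u$ of $X$ to the nonempty words $u$ over $\{1,\dots,k\}$. Let $\Pi_u$ be the product of $X_v$ over the nonempty prefixes $v$ of $u$, and put $V(u)=-\theta\log(e^{\gamma|u|}\Pi_u)$. By the choice of $\theta$ and $\gamma$,
$$\mathbb E\sum_{|u|=1}e^{-V(u)}=1,\qquad \mathbb E\sum_{|u|=1}V(u)e^{-V(u)}=0 .$$
The steps are non-lattice and bounded below. Thus $\sum_{|u|=1}(1+V(u)^2)e^{-V(u)}$ is bounded, and all moment conditions of Aïdékon [1] and Madaule [11] hold. We use the following results from those papers.

**(B1)** [1] The limit $Z=\lim_m\sum_{|u|=m}V(u)e^{-V(u)}$ exists in $(0,\infty)$ almost surely, and $\min_{|u|=m}V(u)-\frac32\log m$ converges in law. In particular, $\log\max_{|u|=m}\nu_m\Pi_u$ is tight.

**(B2)** [11, Proposition 2.1] For each $\beta>1$ there is $C$ such that, for $m>1$ and $t\ge1$,
$$\mathbb P\Big(m^{3\beta/2}\sum_{|u|=m}e^{-\beta V(u)}\ge e^{\beta t}\Big)\le C(1+t)e^{-t}.$$
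Taking $\beta=s/\theta$, we get for each $s>\theta$
$$\mathbb P\Big(\sum_{|u|=m}(\nu_m\Pi_u)^s\ge t^s\Big)\le C_s\,t^{-\theta/2}\qquad(m\ge0,\ t>0).\tag{2}$$

**(B3)** [11, Theorem 1.1] The point process $\{V(u)-\frac32\log m:|u|=m\}$ converges in law for the vague topology. Given $Z$, the limit is obtained from a Poisson process of intensity $c_*Ze^v\,dv$ by replacing each point $v$ with an independent copy of $v+\mathcal D$. Here $c_*>0$ is a constant and $\mathcal D$ is a point process on $[0,\infty)$.

Let $\mathcal G$ be the set of functions $g:\{0,1,\dots\}\to[0,1]$ with $g(0)=1$.

**Lemma 4.** *For each $g\in\mathcal G$ there is $c_0(g)\in[0,\infty)$ such that, along every real $z$-sequence,*
$$\mathbb E\prod_{|u|=m}g(\lfloor x\Pi_u\rfloor)\to\Phi(c_0(g)z).$$

*Proof.* We have $x\Pi_u=(x/\nu_m)e^{-v_u/\theta}$, where $v_u=V(u)-\frac32\log(m+1)$. The function $v\mapsto g(\lfloor ze^{-v/\theta}\rfloor)$ equals $1$ for $v>\theta\log z$. Its discontinuities form a discrete set, which the limit process in (B3) almost surely avoids. Also, $\min_uv_u$ is tight. So the expectation converges to the corresponding expectation for the limit process. The exponential formula for Poisson processes, followed by a translation of $v$ by $\theta\log z$, shows that this is $\Phi(c_0(g)z)$, where
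$$c_0(g)^\theta=c_*\int_{-\infty}^0e^v\Big(1-\mathbb E\prod_{w\in\mathcal D}g(\lfloor e^{-(v+w)/\theta}\rfloor)\Big)dv.\qquad\square$$

## 3. A thin subtree containing the competitive paths

Put $\eta=a\gamma/(8(\theta+1))$, so that $\eta<\gamma/2$. The function $\varphi(s)+\gamma s$ and its derivative vanish at $\theta$. We can therefore fix $h\in(0,1)$ such that $s_1=\theta+2h$ satisfies
$$\varphi(s_1)+\gamma s_1<h\eta .\tag{3}$$

Given $m\ge0$ and $\delta\in(0,1)$, write $\rho(u)=\nu_m\Pi_u$ for $|u|\le m$. Let $\mathcal H$ be the set of words $u$ of length at most $m$ such that
$$\rho(v)\ge\delta e^{(\gamma-\eta)(m-|v|)}\quad\text{for every prefix }v\text{ of }u,\text{ including }u .$$
It contains the empty word. Let $\partial\mathcal H$ be the set of words of length at most $m$ that are outside $\mathcal H$ but are children of words in $\mathcal H$. Conditionally on $\mathcal H$ and the variables attached to $\mathcal H\cup\partial\mathcal H$, the variables attached to strict descendants of $\partial\mathcal H$ are independent copies of $X$. We call this *conditioning on $\mathcal H$*.

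**Lemma 5.** *For all $\varepsilon,B>0$ there are $\delta$ and $C$ such that, for every $m$, the following hold together with probability at least $1-\varepsilon$:*

*(i) for $0\le i\le m$, the set $\mathcal H$ has at most $Ce^{a\gamma i/8}$ words of length $m-i$;*

*(ii) $\sum_{u\in\partial\mathcal H}(B\rho(u))^{s_1}e^{(m-|u|)\varphi(s_1)}\le\varepsilon$;*

*(iii) every word $u$ of length $m$ with $\rho(u)\ge1/B$ lies in $\mathcal H$.*

*Proof.* Let $s=\theta+h$. Apply (2) in generation $m-i$ with $t=M(i+1)^{4/\theta}$, and use $\nu_m\le\nu_i\nu_{m-i}$. If $M=M(\varepsilon)$ is large, a union bound shows that with probability at least $1-\varepsilon/2$,
$$\sum_{|u|=m-i}\rho(u)^s\le M^s(i+1)^{6s/\theta}e^{\gamma si}\qquad\text{for all }0\le i\le m .$$
Work on this event. The number of words in (i) is at most $(M/\delta)^s(i+1)^{6s/\theta}e^{s\eta i}$. Since $s\eta<a\gamma/8$, (i) follows.

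A word $u\in\partial\mathcal H$ of length $m-i$ satisfies $\rho(u)^{s_1}\le\rho(u)^s\delta^he^{h(\gamma-\eta)i}$. So the sum in (ii) is at most
$$\delta^hB^{s_1}M^s\sum_{i\ge0}(i+1)^{6s/\theta}e^{i(\varphi(s_1)+\gamma s_1-h\eta)} .$$
By (3), this is at most $\varepsilon/2$ when $\delta$ is small.

Finally, conditionally on $\mathcal H$, the sum in (ii) is the expectation of $\sum(B\rho(u))^{s_1}$ over the words $u\notin\mathcal H$ of length $m$. By Markov's inequality, the probability that the sum in (ii) is at most $\varepsilon/2$ and (iii) fails is at most $\varepsilon/2$. $\square$

For an integer $x\ge0$, define *labels* by $L_x(\emptyset)=x$ and $L_x(ui)=\lfloor L_x(u)X_{ui}\rfloor$. Clearly $L_x(u)\le x\Pi_u$. For $x\ge1$, the ratio $L_x(u)/(x\Pi_u)$ decreases by at most $1/(x\Pi_{ui})$ on passing from $u$ to $ui$. Summing a geometric series gives
$$L_x(u)\ge x\Pi_u\Big(1-\frac{C_0\nu_m}{\delta x}e^{-\gamma i/2}\Big)\qquad(u\in\mathcal H,\ |u|=m-i),\tag{4}$$
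where $C_0=(1-e^{-\gamma/2})^{-1}$.

## 4. Rounding only shifts the wave

For $g\in\mathcal G$ define $Tg(x)=\big(\sum_yp(x,y)g(y)\big)^k$. Then $Tg\in\mathcal G$, and
$$T^mg(x)=\mathbb E\prod_{|u|=m}g(L_x(u)).$$

**Lemma 6.** *For each $g\in\mathcal G$ there is $c(g)\in[0,\infty]$ such that $T^mg(x)\to\Phi(c(g)z)$ along every $z$-sequence.*

*Proof.* For $R\le m$ and real $x>0$, define labels $L^R_x$ as follows. Give each word $v$ of length $m-R$ the label $\lfloor x\Pi_v\rfloor$, and use the rounding rule for the last $R$ generations. For fixed $R$, Lemma 4 applied to $T^Rg$ gives, along real $z$-sequences,
$$\mathbb E\prod_{|u|=m}g(L_x^R(u))\to\Phi(c_R(g)z),\qquad c_R(g)=e^{\gamma R}c_0(T^Rg).\tag{5}$$

Fix a $z$-sequence and $\varepsilon>0$. Let $\Sigma=\sum_{|u|=m}L^R_x(u)$. Since $\Sigma\le\sum_{|u|=m}(x\Pi_u)^{\theta+1}$, (2) provides $M$, independent of $R$ and $m$, with $\mathbb P(\Sigma>M)\le\varepsilon$. Choose $\tau\in(0,1/2)$ with $2\theta\tau e^M\le\varepsilon$. Put $x'=(1-\tau)x$ and $\Sigma'=\sum_{|u|=m}L^R_{x'}(u)$, so that $\Sigma'\le\Sigma$.

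The function $t\mapsto\Phi(e^t)$ is $\theta$-Lipschitz. Hence (5), applied to the function $y\mapsto e^{-y}$, gives for every $R$
$$\limsup\mathbb E\big[e^{-\Sigma'}-e^{-\Sigma}\big]\le2\theta\tau .$$
Both sums are integers, so $e^{-\Sigma'}-e^{-\Sigma}\ge e^{-M}$ when $\Sigma'<\Sigma\le M$. Therefore $\limsup\mathbb P(\Sigma'\ne\Sigma)\le2\varepsilon$.

Now apply Lemma 5 with $B=2z$. Take any $R$ so large that $2C_0e^{-\gamma R/2}/(\delta z)\le\tau$. We claim that, for large $m$, property (iii) implies
$$L^R_{x'}(u)\le L_x(u)\le L^R_x(u)\qquad\text{for all }|u|=m .$$
If $x\Pi_u<1$, all three labels are $0$. Otherwise $u\in\mathcal H$. By (4), its prefix $v$ of length $m-R$ satisfies $x'\Pi_v\le L_x(v)\le x\Pi_v$. The claim follows because the rounding rule is monotone.

If also $\Sigma'=\Sigma$, all these inequalities are equalities. So for all large $R$,
$$\limsup\big|T^mg(x)-\Phi(c_R(g)z)\big|\le3\varepsilon .$$
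Taking $z=1$ shows that $\Phi(c_R(g))$ is Cauchy in $R$. Thus $c_R(g)$ has a limit $c(g)\in[0,\infty]$, and the lemma follows. $\square$

## 5. Embedding the subtree in the circuit

Give a label $y\ge1$ the *weight* $w(y)=y^{-a/2}$. Since $p(x,y)=0$ for $y\ge x\ge1$, (H) implies
$$p(x,y)\le b\,w(x)w(y)\qquad(x,y\ge1).\tag{6}$$

Fix $x\ge1$, $m$, $\delta$, a cutoff $K\ge0$ and a budget $\sigma>0$. An *exploration* goes through the words of length at most $m$ in breadth-first order. It examines the empty word and the children of accepted words. Examining a nonempty word $u$ reveals $X_u$. An examined word $u$ is *accepted* if all of the following hold:

- $u\in\mathcal H$;
- $L_x(u)>K$;
- the total weight of the labels of the accepted words, including $u$, is at most $\sigma$.

This decision uses only variables already revealed.

**Lemma 7.** *Let $x>K$, and run $N$ explorations successively on independent trees. They can be coupled with the circuit on $\{0,\dots,x-1\}$, extended by $N$ copies of vertex $x$ that choose their parents independently, so that:*

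*(i) $\mathcal F_K$ is independent of the trees.*

*(ii) For each $j$ there is an event $\mathcal C_j$, determined by the first $j$ trees, whose conditional probability given the first $j-1$ trees is at most $kbN\sigma^2$. Outside $\mathcal C_j$, every edge $L_x(u)\to L_x(ui)$ revealed by exploration $j$ is an edge of the circuit. Here the empty word represents the $j$-th copy of $x$.*

*Proof.* When $X_{ui}$ is revealed, use it as the $i$-th attachment variable of vertex $L_x(u)$, unless that variable has already been assigned. For $u=\emptyset$, use the appropriate copy of $x$. At the end, fill all unassigned places with fresh copies of $X$. Each place is selected before its value is seen, so the attachment variables are independent copies of $X$. Vertices up to $K$ receive only fresh variables, which proves (i).

Let $\mathcal C_j$ be the event that some nonempty word examined in exploration $j$ has the label of a word accepted earlier, in this or a previous exploration. Outside $\mathcal C_j$, every variable revealed by exploration $j$ is assigned to its intended place.

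At all times the accepted words have total weight at most $N\sigma$. By (6), revealing $X_{ui}$ causes such a coincidence with conditional probability at most $bN\sigma\,w(L_x(u))$. The sum of these bounds over one exploration is always at most $kbN\sigma^2$. $\square$

**Lemma 8.** *For every $\varepsilon\in(0,1)$ there are $C,c>0$ such that, for all $m\ge0$ and $x\ge1$,*
$$\mathbb P(q_m(x)>\varepsilon)\le C\exp\big(-c(x/\nu_m)^a\big).$$

*Proof.* By (B1), choose $B$ such that $\mathbb P(\max_{|u|=m}\rho(u)<1/B)\le\varepsilon/8$ for all $m$. Apply Lemma 5 with this $B$ and with $\varepsilon/8$.

Put $z=x/\nu_m$. By enlarging $C$ we may assume $z\ge2C_0/\delta$. Then (4) gives $L_x(u)\ge\frac12z\delta e^{\gamma i/2}\ge1$ for all $u\in\mathcal H$ of length $m-i$. When Lemma 5(i) holds, the total weight of $\mathcal H$ is therefore at most
$$\sigma:=\sum_{i\ge0}Ce^{a\gamma i/8}\big(\tfrac12z\delta e^{\gamma i/2}\big)^{-a/2}=C'z^{-a/2}.$$
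So an exploration with this budget and $K=0$ accepts a word of length $m$ with probability at least $1-\varepsilon/4$.

Run $N=\lfloor\varepsilon/(4kb\sigma^2)\rfloor$ explorations. If exploration $j$ accepts such a word and $\mathcal C_j$ does not occur, the $j$-th copy of $x$ has a path of length $m$ to a positive vertex. Its depth then exceeds $m$. The depths of the copies are independent given $\mathcal F_{x-1}$, so Lemma 7 yields
$$\mathbb E\,q_m(x)^N=\mathbb P(\text{all }N\text{ copies have depth}\le m)\le(\varepsilon/2)^N .$$
Markov's inequality gives $\mathbb P(q_m(x)>\varepsilon)\le2^{-N}$, and $N\ge cz^a-1$. $\square$

We next turn this into moment bounds. Put $\bar A_{m+1}(x)=\sum_yp(x,y)q_m(y)$. Then
$$A_{m+1}(x)-\bar A_{m+1}(x)=\sum_yp(x,y)\big(\mathbf 1\{D_y\le m\}-q_m(y)\big)$$
is a sum of martingale differences bounded by $bx^{-a}$. Its predictable quadratic variation is at most $bx^{-a}\bar A_{m+1}(x)$. Burkholder's inequality [6, Theorem 21.1] bounds the $L^r$ norm of a martingale, up to a constant, by the sum of the $L^r$ norms of its largest increment and of the square root of this variation. For $r\ge2$ it gives
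$$\|A_{m+1}(x)-\bar A_{m+1}(x)\|_r\le C_r\Big(\sqrt{x^{-a}\|\bar A_{m+1}(x)\|_r}+x^{-a}\Big).\tag{7}$$

**Lemma 9.** *Let $r\ge2$ and $0<a'<a$, and let $\beta>0$ satisfy $\mathbb EX^{-\beta}<\infty$. There is $M$ such that, for all $m\ge0$ and $x\ge1$,*
$$\|A_m(x)\|_r\le M\big((\nu_m/x)^\beta+x^{-a'}\big).$$

*Proof.* Let $G_m(t)=(\nu_m/t)^\beta+t^{-a'}$ for real $t>0$, and $G_m(0)=1$. Then $G_m(\lfloor t\rfloor)\le2^{\beta+a'}G_m(t)$ for all $t>0$. Since (H) implies $\mathbb EX^{-a'}<\infty$, there is $C_1$ with
$$\sum_yp(x,y)G_m(y)\le C_1G_m(x).$$
By (7), there is $C_2$ with $\|A_{m+1}(x)\|_r\le C_2(\|\bar A_{m+1}(x)\|_r+x^{-a})$. We may take $C_1,C_2\ge1$. Put $\varepsilon=1/(2C_1C_2)$. Since $k\ge2$, Lemma 8 gives, for $y\ge1$,
$$\|q_m(y)\|_r\le\varepsilon\|A_m(y)\|_r+\mathbb P(A_m(y)>\varepsilon)^{1/r}\le\varepsilon\|A_m(y)\|_r+C_3G_m(y),$$
with $C_3\ge1$ independent of $m$ and $y$.

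Take $M=2C_2(C_1C_3+1)$ and use induction on $m$, starting from $A_0=0$. If the claim holds for $m$, then $\|q_m(y)\|_r\le(\varepsilon M+C_3)G_m(y)$ for all $y\ge0$. Hence
$$\|A_{m+1}(x)\|_r\le C_2\big(C_1(\varepsilon M+C_3)+1\big)G_m(x)=MG_m(x)\le MG_{m+1}(x).\qquad\square$$

## 6. Proof of Theorem 1

### Step 1. A hybrid of the tree and the circuit

Fix $K\ge0$. Take the circuit on $\{0,\dots,K\}$ and an independent tree with labels $L_x$. Define
$$D^K(u)=\begin{cases}D_{L_x(u)}&\text{if }L_x(u)\le K,\\ 1+\max_iD^K(ui)&\text{otherwise.}\end{cases}$$
Let $D_x^K=D^K(\emptyset)$ and $g^K_m(x)=\mathbb P(D^K_x\le m\mid\mathcal F_K)$.

For $x>K$ we have $g^K_{m+1}(x)=Tg^K_m(x)$. If $m\ge K$, this also holds for $x\le K$, because both sides equal $1$. So $g_m^K=T^{m-K}g^K_K$ for $m\ge K$. The random function $g_K^K\in\mathcal G$ has finitely many possible values. By Lemma 6, along every $z$-sequence,
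$$g^K_m(x)\to\Phi(W_Kz),\qquad\text{where }W_K=e^{\gamma K}c(g^K_K).\tag{8}$$

We need two inequalities. The first is
$$\mathbb P(D_x\le m\mid\mathcal F_K)\ge g_m^K(x).\tag{9}$$
There is equality if $m=0$ or $x\le K$. Otherwise (9) follows by induction on $m$ from Jensen's inequality $\mathbb E[A_m(x)^k\mid\mathcal F_K]\ge\mathbb E[A_m(x)\mid\mathcal F_K]^k$.

The second is that, for $s>0$ and $y,i\ge0$,
$$\mathbb P(D^K_y>i)\le y^se^{i\varphi(s)}.\tag{10}$$
This follows by induction on $i$ from the union bound $\mathbb P(D_y^K>i+1)\le k\sum_{y'}p(y,y')\mathbb P(D^K_{y'}>i)$.

### Step 2. The hybrid is accurate

Fix a $z$-sequence and put $\Delta_K=\mathbb P(D^K_x>m)-\mathbb P(D_x>m)$. This is nonnegative by (9). We claim that
$$\lim_{K\to\infty}\limsup_{m\to\infty}\Delta_K=0.\tag{11}$$

Let $\varepsilon>0$. Apply Lemma 5 with $B=2z$, and choose $\sigma$ with $kb\sigma^2\le\varepsilon$. Take $m$ so large that $z/2\le x/\nu_m\le2z$. By (4), if $R$ is large, every word of $\mathcal H$ of length $m-i$ with $i\ge R$ has label at least $\frac14z\delta e^{\gamma i/2}$. Thus, when Lemma 5(i) holds, the words of $\mathcal H$ with labels above $K$ have total weight at most
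$$K^{-a/2}\sum_{i<R}Ce^{a\gamma i/8}+\sum_{i\ge R}Ce^{a\gamma i/8}\big(\tfrac14z\delta e^{\gamma i/2}\big)^{-a/2}.$$
Choosing first $R$ and then $K$ large makes this at most $\sigma$. The exploration with cutoff $K$ and budget $\sigma$ then accepts all these words. Couple it with the circuit by Lemma 7, with $N=1$. By Lemma 7(i), the same tree and $\mathcal F_K$ define the hybrid.

Let $\mathcal B$ be the event that some $u\in\partial\mathcal H$ has $D^K(u)>m-|u|$. Since $L_x(u)\le B\rho(u)$, (10) shows that the probability of $\mathcal B$ conditional on $\mathcal H$ is at most the sum in Lemma 5(ii). So, with probability at least $1-3\varepsilon$, Lemma 5(i) holds and neither $\mathcal B$ nor $\mathcal C_1$ occurs.

Suppose that this happens and that $D_x^K>m$. Follow maximizing children $u_0=\emptyset,u_1,\dots,u_j$, stopping as soon as $L_x(u_j)\le K$ or $j=m$. Each $u_l$ satisfies $D^K(u_l)>m-l$. None of them can lie in $\partial\mathcal H$, so all lie in $\mathcal H$. Hence $u_0,\dots,u_{j-1}$ are accepted, and the labels of $u_0,\dots,u_j$ form a path in the circuit.

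If $L_x(u_j)\le K$, then $D_x\ge j+D^K(u_j)>m$. Otherwise the path has length $m$ and ends at a positive vertex, so again $D_x>m$. Therefore $\Delta_K\le3\varepsilon$, which proves (11).

### Step 3. Construction of $W$

For $A,H\ge0$,
$$A^k-H^k-kH^{k-1}(A-H)\ge|A-H|^k .$$
For $A\ge H$ this follows from the binomial theorem. For $A<H$ the left side equals $\int_A^Hk(k-1)t^{k-2}(t-A)\,dt$, which is at least $(k-1)(H-A)^k$.

For $x>K$ and $m\ge1$, take $A=A_m(x)$ and $H=\sum_yp(x,y)g^K_{m-1}(y)$. Then $A^k=q_m(x)$ and $H^k=g_m^K(x)$. The variable $H$ is $\mathcal F_K$-measurable, and $\mathbb E[A\mid\mathcal F_K]\ge H$ by (9). Taking expectations gives $\mathbb E|A-H|^k\le\Delta_K$, and hence
$$\mathbb E|q_m(x)-g^K_m(x)|\le k\Delta_K^{1/k}.$$
Together with (8) and (11), this shows that along every $z$-sequence
$$\lim_{K\to\infty}\limsup_{m\to\infty}\mathbb E|q_m(x)-\Phi(W_Kz)|=0 .$$
Taking $z=1$, we see that $\Phi(W_K)$ is Cauchy in $L^1$. So $W_K$ converges in probability to some $W\in[0,\infty]$, and
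$$q_m(x)\to\Phi(Wz)\quad\text{in }L^1\text{ along every }z\text{-sequence}.\tag{12}$$

### Step 4. Conclusion

Use (9) with $K=0$ and then (2). Also use Lemma 9 with $r=k$ and $\beta=a'=a/2$. For all $m\ge0$ and $x\ge1$ we obtain
$$\mathbb P(D_x>m)\le\mathbb P\Big(\max_{|u|=m}x\Pi_u\ge1\Big)\le C\Big(\frac x{\nu_m}\Big)^{\theta/2},\qquad \mathbb P(D_x\le m)\le C\Big(\frac{\nu_m}x\Big)^{ka/2}.\tag{13}$$
Since $\nu_{m+1}\ge e^\gamma\nu_m$, these bounds and (1) prove (c). Together with (12), they show that $\mathbb E\Phi(Wz)$ tends to $1$ as $z\to0$ and to $0$ as $z\to\infty$. Hence $0<W<\infty$ almost surely.

Fix an integer $j$ and let $m=\lfloor d(n)\rfloor+j$. By (1), every subsequence of $(m,n)$ contains a $z$-sequence for some $z$. So (12) gives $q_m(n)-\Phi(Wn/\nu_m)\to0$ in $L^1$. Both terms lie in $[0,1]$ and are nondecreasing in $m$. The second is close to $0$ for very negative $j$ and close to $1$ for large $j$. This proves (a).

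The variable in (b) is at most $m$ with probability $\mathbb E\Phi(We^{\gamma(d(n)-m)})$. By (a) and (1), this differs from $\mathbb P(D_n\le m)$ by $o(1)$ when $m-d(n)$ is bounded. Both laws live on the integers and are tight around $d(n)$, so (b) follows.

For (d), let $E_K$ be the event that all edges leaving $1,\dots,K$ end at $0$. It has positive probability. On $E_K$ we have $D_x^K\le m$ whenever all labels in generation $m-1$ are at most $K$. Applying (9), (2) and (12) along a $1$-sequence gives
$$\mathbb E[\Phi(W)\mid E_K]\ge1-CK^{-\theta/2}.$$
If $W$ were constant, letting $K\to\infty$ would give $W=0$, a contradiction. $\square$

## 7. Proof of Theorem 2

By (H) we have $\alpha\ge a>1/k$. Thus $n_*=n^{1-1/(k\alpha)+o(1)}\to\infty$. Consider any sequence of pairs $(m,n)$ with $n\to\infty$ and $\nu_m/n_*\to v\in(0,\infty)$. We will show that
$$\mathbb P(D_n^{\min}>m+1)\to\mathbb E\exp\big(-J(v/W)^{k\alpha}\big).\tag{14}$$
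By (1), the probability that the variable in Theorem 2 exceeds $m+1$ has the same limit. The theorem then follows by taking subsequences, as for Theorem 1(b).

For $n/2\le x\le n$ put $f_x=F(\nu_m/x)$. Regular variation gives, uniformly in $x$,
$$f_x\sim(vn/x)^\alpha n^{-1/k},\qquad\text{so}\qquad\sum_xf_x^k\to v^{k\alpha}\int_{1/2}^1t^{-k\alpha}dt.\tag{15}$$

### Step 1. A bound behind the front

Apply Lemma 9 with $r=k^2$, $\beta=3\alpha/4$ and $a'\in(1/k,a)$. For large $n$ and $1\le z\le n/\nu_m$,
$$\|q_m(\lfloor z\nu_m\rfloor)\|_k\le C\big(z^{-3k\alpha/4}+(z\nu_m)^{-1}\big)\le Cz^{-3\alpha/2}.\tag{16}$$
For the last inequality, note that $\nu_m=(n/\nu_m)^{k\alpha-1+o(1)}$, so $z\nu_m\ge z^{k\alpha-o(1)}\ge z^{3\alpha/2}$.

By (12), it follows that $\|\Phi(Wz)\|_k\le Cz^{-3\alpha/2}$ for $z\ge1$. Therefore
$$\int_0^\infty\Phi(Wz)\,\alpha z^{\alpha-1}dz=IW^{-\alpha}$$
belongs to $L^k$. In particular $I<\infty$.

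### Step 2. The probability of choosing a shallow parent

We claim that
$$\max_{n/2\le x\le n}\big\|A_{m+1}(x)/f_x-IW^{-\alpha}\big\|_k\to0.\tag{17}$$
It suffices to treat an arbitrary sequence $x=x(n)$ in this range. Let $\mu_x$ be $1/f_x$ times the law of $xX/\nu_m$. Then
$$\bar A_{m+1}(x)/f_x=\int q_m(\lfloor z\nu_m\rfloor)\,\mu_x(dz).$$
Regular variation gives $\mu_x((0,z])\to z^\alpha$. Potter's bound [2, Theorem 1.5.6] gives $\mu_x((0,z])\le Cz^{5\alpha/4}$ for $z\ge1$. Split the integral at $1/B$ and $B$, where $B>1$.

- The part below $1/B$ is at most $B^{-\alpha}+o(1)$.
- The part above $B$ has $L^k$ norm at most $CB^{-\alpha/4}$, by (16) and summation over dyadic intervals.
- On $[1/B,B]$, the integrand converges to $\Phi(Wz)$ in $L^k$, uniformly in $z$, because it is bounded and (12) holds along every $z$-sequence. By weak convergence of $\mu_x$ and bounded convergence, this part tends in $L^k$ to $\int_{1/B}^B\Phi(Wz)\,\alpha z^{\alpha-1}dz$.

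Letting $B\to\infty$ proves (17) with $\bar A$ in place of $A$. By (7),
$$\|A_{m+1}(x)-\bar A_{m+1}(x)\|_k=O\big(\sqrt{n^{-a}f_x}+n^{-a}\big).$$
This is $o(f_x)$ because $a>1/k$, so (17) follows.

### Step 3. Poisson approximation

Let $Y=I^kW^{-k\alpha}$, which is integrable, and let $Y_n=\mathbb E[Y\mid\mathcal F_{\lceil n/2\rceil-1}]$. Since $W$ is determined by the circuit, $Y_n\to Y$ in $L^1$. Put $r_x=\min(1,f_x^kY_n)$. By (15) and (17),
$$\sum_x\mathbb E|q_{m+1}(x)-r_x|\to0 .$$
Let $\xi_x=\mathbf 1\{D_x\le m+1\}$. With all indices in $[n/2,n]$,
$$\prod_x(1-\xi_x)-\prod_x(1-r_x)=\sum_x(r_x-\xi_x)\prod_{y<x}(1-\xi_y)\prod_{y>x}(1-r_y).$$
In the $x$-th term, everything except $\xi_x$ is $\mathcal F_{x-1}$-measurable. When taking expectations we may thus replace $\xi_x$ by $q_{m+1}(x)$. This gives
$$\Big|\mathbb P(D_n^{\min}>m+1)-\mathbb E\prod_x(1-r_x)\Big|\le\sum_x\mathbb E|q_{m+1}(x)-r_x|\to0 .$$
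Finally, (15) shows that $\max_xr_x\to0$ and $\sum_xr_x\to J(v/W)^{k\alpha}$ in probability. This proves (14). $\square$

## 8. Proof of Proposition 3

**(a)** The bound (10) does not use (H). With $K=y=n$ and $s=\theta$ it gives $\mathbb P(D_n>m)\le n^\theta e^{-\theta\gamma m}$, which is the upper bound.

For the lower bound we use the look-ahead path of [4]. Fix $\varepsilon>0$ and let $M_l=-\log\max_{|u|=l}\Pi_u$. The Hammersley–Kingman–Biggins theorem [4, Theorem 3.1] gives $\mathbb EM_l/l\to\gamma$. Choose $l$ with $\mathbb EM_l<(\gamma+\varepsilon)l$.

Let $y_0=n$, and let $y_{j+1}$ be the largest endpoint of an $l$-step walk from $y_j$, with $0$ absorbing. Given $y_j$, the event $\{y_{j+1}=y\}$ depends only on edges leaving $(y,y_j]$. So $(y_j)$ is a Markov chain. Put $U_j=\log\frac{y_j+1}{y_{j+1}+1}\ge0$.

Since $\lfloor yX\rfloor+1\ge(y+1)X/2$, the conditional law of $U_j$ is dominated by a sum of $l$ copies of $\log(2/X)$, which is integrable. As $y\to\infty$, we have $L_y(u)/y\to\Pi_u$ for $|u|\le l$, and these limits are almost surely distinct because $X$ has no atoms. So the first $l$ generations of the circuit from $y$ can be coupled to agree with the tree with probability tending to one. The law of $U_j$ given $y_j=y$ therefore tends to that of $M_l$. Hence there is $K$ with $\mathbb E[U_j\mid y_j]\le(\gamma+\varepsilon)l$ on $\{y_j>K\}$.

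Let $N=\lfloor\log n/((\gamma+3\varepsilon)l)\rfloor$. By the weak law for uniformly integrable martingale differences, with probability tending to one,
$$\sum_{j<N}U_j\mathbf 1\{y_j>K\}\le(\gamma+2\varepsilon)lN<\log\frac{n+1}{K+1}.$$
This forces $y_N>K$, so $D_n\ge lN$. As $\varepsilon$ is arbitrary, (a) follows.

**(b)** Let $X$ be uniform on $\{1/4,1/2\}$. The rate function of $-\log X$ equals $\log2$ at $\log2$ and is infinite below it, so $\lambda_k=1/\log2$. A path from $2^N$ visits only powers of two before reaching $0$. Independently for each even $j\in[2,N]$, all parents of $2^j$ equal $2^{j-2}$ with probability $2^{-k}$. In that case no path contains both $2^j$ and $2^{j-1}$. Thus $D_{2^N}\le(1-2^{-k-1}+o_{\mathbb P}(1))N$.

**(c)** Start from the density $2t$ on $(0,1)$. Put $n_j=2^{2^j}$ and $t_j=n_j^{-1/(2k)}$. For all large $j$, remove the mass of $[t_j/j,t_j]$ and spread it uniformly over $[t_j/(2j),t_j/j]$. The density stays bounded, $F(t)=t^{2+o(1)}$, and $F=n_j^{-1/k}$ on $[t_j/j,t_j]$. Also, since $t_{j+1}=t_j^2$,
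$$\int_{t_j}^1t^{-3}dF(t)\le\frac2{t_j}+\sum_{i<j}\frac{8i^3}{t_i}=O(1/t_j).$$

Take $n=n_j$. With probability tending to $1-e^{-1/2}$, some $x\in[n/2,n]$ has all its attachment variables at most $t_j/j$. These variables are independent of the circuit below $n/2$. By (13), on this event $D_n^{\min}\le d(nt_j/j)+O_{\mathbb P}(1)$.

Now choose $m$ with $\nu_m\asymp nt_j/\sqrt j$, so that $m-d(nt_j/j)\to\infty$. The bound (16) holds with $\alpha=2$, since its proof needs only (H), $\mathbb EX^{-3/2}<\infty$ and $\nu_m=n^{1-1/(2k)+o(1)}$. Uniformly for $x\in[n/2,n]$ it gives
$$\|\bar A_{m+1}(x)\|_k\le F(t_j)+C\int_{t_j}^1\big(\sqrt j\,t/t_j\big)^{-3}dF(t)=(1+o(1))\,n^{-1/k}.$$
By (7), $\mathbb P(D_x\le m+1)\le(1+o(1))/n$. A union bound gives $\mathbb P(D_n^{\min}>m+1)\ge\frac12-o(1)$. So $D_n^{\min}$ puts mass bounded away from zero on each of two sets whose distance tends to infinity, and no centring makes it tight. $\square$
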